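\documentclass[smallextended]{svjour3}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Sup}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ton}[1]{\left(#1\right)}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ka}{Khas'minskii }

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{deph}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{A reverse Khas'minskii condition for the Omori--Yau maximum principles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{abstract}
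We characterize the maximum principles at infinity of Omori and Yau, in their original form for $C^2$ functions. A Riemannian manifold satisfies the Omori--Yau principle if and only if it carries a smooth exhaustion function with bounded gradient and Laplacian bounded above. For the Hessian, the weak principle, Omori's principle, the existence of a smooth exhaustion function with bounded gradient and Hessian bounded above, and martingale completeness are all equivalent. Mari and Pessoa had obtained characterizations by exhaustion functions for the viscosity versions of these principles, which are a priori stronger. We close the gap by adapting the induction on obstacle problems in Valtorta's \textit{Reverse Khas'minskii condition}. The method covers every convex, homogeneous, orthogonally invariant, degenerate elliptic function of the Hessian, and an example shows that the result fails for the complex Hessian.
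\end{abstract}

\maketitle

A Riemannian manifold $(M,g)$ satisfies the \emph{Omori--Yau maximum principle} if for every $u\in C^2(M)$ with $\sup u<\infty$ there are points $x_k$ such that
\begin{gather*}
 u(x_k)\to\sup u,\qquad \abs{\nabla u}(x_k)\to0,\qquad \limsup_k\Delta u(x_k)\le0 .
\end{gather*}
With the largest eigenvalue of $\Hess u$ in place of $\Delta u$ we get \emph{Omori's principle for the Hessian}. Dropping the condition on the gradient gives the two \emph{weak} principles. Omori \cite{Om} and Yau \cite{Y} proved their principles on complete manifolds with a lower curvature bound. Pigola, Rigoli and Setti \cite{PRS2} showed that it is enough to have an exhaustion function with controlled gradient and controlled Laplacian, or Hessian; see also \cite{KL} and the monograph \cite{AMR}. The weak principle for $\Delta$ is equivalent to stochastic completeness \cite{PRS1}, and it is strictly weaker than the Omori--Yau principle even on complete manifolds \cite{Bo}.

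This leaves two problems. The first is whether the exhaustion function is also necessary. The second, which goes back to \cite{PRS2,PRS3}, is whether the principle for the Hessian is the analytic counterpart of martingale completeness. The closest results are due to Mari and Pessoa \cite{MP1,MP2}, who build on \cite{V} and \cite{MV}. They characterize by exhaustion functions the \emph{viscosity} versions of the principles, in which $u$ ranges over all upper semicontinuous functions. They deduce that the weak and strong viscosity principles for the Hessian coincide and imply geodesic and martingale completeness. As far as we know, it has remained open whether any of this follows from the classical principles, and whether martingale completeness implies the viscosity principle.

We answer both problems affirmatively. Theorem \ref{teo_oy} states that the Omori--Yau principle holds if and only if there is a smooth exhaustion function $\gamma$ with $\abs{\nabla\gamma}\le1$ and $\Delta\gamma\le1$, and it gives a probabilistic equivalent too. Theorem \ref{teo_hess} states that the weak principle for the Hessian, Omori's principle and martingale completeness are each equivalent to the existence of such a $\gamma$ with $\Hess\gamma\le g$. Both are derived from Theorem \ref{teo_main}, which treats a class of convex operators.

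The mechanism comes from Valtorta's theorem on $p$-parabolic manifolds \cite{V}. Since $p$-superharmonic functions cannot be added, he replaces the series of the linear theory by a monotone sequence of solutions to obstacle problems, each chosen within $2^{-j}$ of the previous one. For our operators it is the \emph{sub}solutions that can be neither added nor mollified. We therefore run his induction on that side, and we let the operator change along the way: each step makes it elliptic on one more compact set.

From now on $M$ is connected, noncompact, without boundary and of dimension $n$. It is not assumed to be complete. An exhaustion function is a continuous function $M\to[0,\infty)$ with compact sublevel sets.

\begin{deph}
A map $F:C^2(M)\to C^0(M)$ is a Bellman operator if every point has a chart in which
\begin{gather*}
 F[u]=\sup_\alpha\ton{a_\alpha^{ij}\partial_{ij}u+b_\alpha^i\partial_iu},
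\end{gather*}
where the matrices $a_\alpha$ are symmetric and nonnegative, and the coefficients are bounded in $C^2$ uniformly in $\alpha$. We call $F$ elliptic if the charts can be chosen so that $a_\alpha\ge cI$, with $c>0$ depending only on the chart. We call $F$ nondegenerate if $F\ge L$ for some linear elliptic Bellman operator $L$.
\end{deph}

A Bellman operator is subadditive, positively homogeneous and unchanged by the addition of constants. Moreover $F[u](x)\le F[v](x)$ whenever $u-v$ has a local maximum at $x$. We call $F$ \emph{isotropic} if, in orthonormal frames,
\begin{gather*}
 F[u]=\max_{a\in\A}\ \tr(a\Hess u),
\end{gather*}
where $\A$ is a compact set of nonnegative symmetric matrices which contains a nonzero element and is invariant under conjugation by $O(n)$. Averaging that element over $O(n)$ gives $F\ge c\Delta$ with $c>0$, so $F$ is nondegenerate. The main examples are the sums $P_k[u]$ of the $k$ largest eigenvalues of $\Hess u$. If $F$ is a nondegenerate Bellman operator, then so is
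\begin{gather*}
 F^\nabla[u]=\max\{F[u],\abs{\nabla u}\}.
\end{gather*}

\begin{deph}
The maximum principle at infinity holds for $F$ if every $u\in C^2(M)$ with $\sup u<\infty$ admits points $x_k$ with $u(x_k)\to\sup u$ and $\limsup_k F[u](x_k)\le0$. A \Ka potential for $F$ is a smooth exhaustion function $\gamma$ with $F[\gamma]\le1$.
\end{deph}

Thus the Omori--Yau principle, Omori's principle and the weak principle for the Hessian correspond to $\Delta^\nabla$, $P_1^\nabla$ and $P_1$. Note that $u$ violates the principle exactly when $F[u]\ge c$ on $\{u\ge\ell\}$ for some $c>0$ and $\ell<\sup u$.

\begin{deph}
Fix $\lambda>0$. A bounded upper semicontinuous function $u$ is a subsolution for $F$ if $F[\phi](x)\ge\lambda u(x)$ whenever $\phi$ is $C^2$ near $x$ and $u-\phi$ has a local maximum at $x$. A bounded lower semicontinuous function $v$ is a supersolution if $F[\phi](x)\le\lambda v(x)$ whenever $v-\phi$ has a local minimum at $x$.
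\end{deph}

Nonnegative constants are supersolutions, and so is the minimum of two supersolutions. The other facts we need about these notions are local and well known.

\begin{lem}\label{lem_std}
Let $F$ be a Bellman operator.
\begin{enumerate}
\item[(i)] Let $F_k\to F$ locally uniformly as functions of the $2$-jet. If the $u_k$ are uniformly bounded subsolutions for $F_k$, then $\limsup_{k\to\infty,\,y\to x}u_k(y)$ is a subsolution for $F$. The same holds for supersolutions and the lower limit.
\item[(ii)] If $u$ is a subsolution and $v$ a supersolution in an open set, then $u-v$ has no positive local maximum there.
\item[(iii)] Let $F$ be elliptic and let $B$ be a small coordinate ball. The equation $F[w]=\lambda w$ has a solution in $C^2(B)\cap C(\overline B)$ with any continuous boundary values. Uniformly bounded families of solutions are precompact in $C^2_{loc}(B)$.
\end{enumerate}
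\end{lem}
\begin{proof}
For (i) see \cite[Section 6]{CIL}. Statement (iii) is the Evans--Krylov theory; see \cite[Sections 17.4--17.5, Theorem 17.18]{GT}.

The square roots of the $a_\alpha$ are locally Lipschitz, uniformly in $\alpha$ \cite[Theorem 5.2.3]{SV}. By \cite[Theorem 3.3 and Example 3.6]{CIL}, a subsolution which lies below a supersolution on the boundary of a small coordinate ball therefore lies below it in the ball. Suppose that $u-v$ has a local maximum $m>0$ at the origin of a chart, and put $q=\abs x^4+m-r^4$. For small $r$ we have $F[q]\le Cr^2\le\lambda q$ in $B_r$, so $v+q$ is a supersolution there. Since $u\le v+q$ on $\partial B_r$, we get $m\le m-r^4$. This contradiction proves (ii).
\end{proof}

Section \ref{sec_obs} studies an obstacle problem with the obstacle placed at infinity. Section \ref{sec_ka} contains the induction and the general theorem, and Section \ref{sec_oy} applies it to the classical principles.

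\section{Obstacle problem}\label{sec_obs}

In this section $\lambda>0$ is fixed and $F$ is a Bellman operator. We look for the least supersolution lying above $1$ near infinity, and we admit only smooth competitors.

\begin{deph}
Let $\Sup(F)$ be the set of all $v\in C^\infty(M)$ such that $F[v]<\lambda v$ on $M$ and $v>1$ outside a compact set. The solution of the obstacle problem is
\begin{gather*}
 s_F(x)=\inf\{v(x):\ v\in\Sup(F)\}.
\end{gather*}
\end{deph}

Every constant greater than $1$ belongs to $\Sup(F)$. Every $v\in\Sup(F)$ is positive, because otherwise it would have a nonpositive minimum, where $F[v]\ge0$. Hence $s_F$ is upper semicontinuous and $0\le s_F\le1$.

To stay among smooth functions we use a regularized minimum, a device familiar from Richberg's approximation theorem \cite{Ri}. Fix a smooth, even, convex function $\rho$ with $\rho(t)=\abs t$ for $\abs t\ge1$. For $\eta>0$ set
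\begin{gather*}
 m_\eta(v,w)=\frac{v+w}2-\eta\,\rho\ton{\frac{v-w}{2\eta}},\qquad v\wedge_\eta w=m_\eta(v,w)+\eta .
\end{gather*}
Then $\min\{v,w\}-\eta\le m_\eta(v,w)\le\min\{v,w\}$, and the second inequality is an equality where $\abs{v-w}\ge2\eta$. The function $m_\eta$ is concave, with partial derivatives $\theta$ and $1-\theta$ in $[0,1]$. The chain rule thus gives
\begin{gather}\label{eq_min}
 F[m_\eta(v,w)]\le\theta F[v]+(1-\theta)F[w].
\end{gather}
Since $\rho(t)-t\rho'(t)\le\rho(0)\le1$, we also have $\theta v+(1-\theta)w\le v\wedge_\eta w$. So wherever $v$ and $w$ satisfy the inequality $F[v]<\lambda v$, their regularized minimum $v\wedge_\eta w$ satisfies it too. In particular $\Sup(F)$ is closed under $\wedge_\eta$.

The next proposition is Perron's method in the form given by Ishii \cite{I}. The use of smooth competitors for convex operators goes back at least to Fleming and Vermes \cite{FV}.

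\begin{prop}\label{prop_obs}
\begin{enumerate}
\item[(a)] If $K$ is compact, $\phi$ is continuous and $s_F<\phi$ on $K$, then there is $v\in\Sup(F)$ with $v<\phi$ on $K$ and $v\le3$ on $M$.
\item[(b)] The function $s_F$ is the largest subsolution not exceeding $1$.
\item[(c)] If $F$ is elliptic, then $s_F\in C^2(M)$ and $F[s_F]=\lambda s_F$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) By compactness there are $v_1,\dots,v_N\in\Sup(F)$ with $\min_iv_i<\phi$ on $K$. Combine them and the constant $2$ by means of $\wedge_\eta$, with $\eta$ small.

(b) Let $u\le1$ be a subsolution and let $v\in\Sup(F)$. The function $u-v$ is negative outside a compact set. If it were positive somewhere, at a maximum point we would have $\lambda u\le F[v]<\lambda v$, which is absurd. Hence $u\le s_F$.

Suppose now that $s_F$ is not a subsolution. Then there are a point $x_0$ and a smooth function $\phi$ such that $s_F-\phi$ has a strict local maximum $0$ at $x_0$ and $F[\phi](x_0)<\lambda\phi(x_0)$. Choose a small ball $B$ around $x_0$, and then $\eta>0$, so that
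\begin{gather*}
 F[\phi]<\lambda(\phi-2\eta)\ \text{ on }\overline B,\qquad s_F<\phi-4\eta\ \text{ on }\partial B .
\end{gather*}
By (a) some $v\in\Sup(F)$ satisfies $v<\phi-4\eta$ near $\partial B$. Let $w=v\wedge_\eta(\phi-2\eta)$ in $B$ and $w=v+\eta$ elsewhere. The two expressions agree near $\partial B$, so $w\in\Sup(F)$. But $w(x_0)\le s_F(x_0)-\eta$, a contradiction.

(c) Let $B$ be a small coordinate ball, and take continuous functions $\phi_k\le1$ decreasing to $s_F$ on $\partial B$. Let $w_k$ be the solution in $B$ with boundary values $\phi_k$. By Lemma \ref{lem_std} we have $s_F\le w_{k+1}\le w_k\le1$, and the $w_k$ converge in $C^2_{loc}(B)$ to a solution $w$.

Define $\tilde s=w$ in $B$ and $\tilde s=s_F$ elsewhere. This function is upper semicontinuous, because $w\le w_k$ for all $k$. It is a subsolution in $B$. It is also a subsolution at the other points, since there it equals $s_F$, while $\tilde s\ge s_F$ everywhere. By (b) $\tilde s\le s_F$, that is, $s_F=w$ in $B$.
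\end{proof}

For degenerate operators we will need to know that $s_F$ is continuous. In the isotropic case we use the method of Ishii and Lions \cite{IL}, which is the analytic form of coupling by reflection \cite{LR}. The usual reflection gains nothing when the diffusion is parallel to the mirror, so we tilt the mirror slightly.

\begin{lem}\label{lem_cont}
Suppose that $F$ is isotropic, or that $F[u]\ge\abs{\nabla u}$ for all $u$. If a Bellman operator $F'$ coincides with $F$ on an open set $V$, then $s=s_{F'}$ is continuous in $V$.
\end{lem}
\begin{proof}
By Proposition \ref{prop_obs}(a), $s$ is the infimum of the functions $v\in\Sup(F')$ with $v\le3$. If $F\ge\abs{\nabla\,\cdot\,}$, these satisfy $\abs{\nabla v}<3\lambda$ in $V$, and we are done.

Let $F$ be isotropic. We work in a coordinate ball $B_{2R}\Subset V$, with Euclidean norms and derivatives. Let the columns of the smooth matrix $\sigma(x)$ form a $g$-orthonormal frame. Then
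\begin{gather*}
 F[u]=\max_{a\in\A}\left\{\tr\ton{\sigma a\sigma^TD^2u}+b_a\cdot Du\right\},\qquad\abs{b_a}\le C\tr a .
\end{gather*}
Here and below, $c$ and $C$ are positive constants depending only on the chart, the frame and $R$. Given $v\in\Sup(F')$ and $z\in B_R$, put
\begin{gather*}
 \Phi(x,y)=N\abs{x-y}^{1/2}+4R^{-2}\abs{x-z}^2 .
\end{gather*}
We claim that, for a large $N$ independent of $v$ and $z$,
\begin{gather}\label{eq_hold}
 s(x)-v(y)-\Phi(x,y)\le0\qquad\text{on }\overline B_{2R}\times\overline B_{2R}.
\end{gather}
Taking $x=z$ and the infimum over $v$, we then get $s(z)\le s(y)+N\abs{z-y}^{1/2}$ for $y,z\in B_R$, which proves the lemma.

Suppose that the left side of \eqref{eq_hold} has a positive maximum at $(\hat x,\hat y)$, and let $r=\abs{\hat x-\hat y}$. Since $s\le v$, we have $r>0$. Since $s\le1$ and $v>0$, we have $r<N^{-2}$ and $\abs{\hat x-z}<R/2$. So both points are interior if $N$ is large.

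The function $h(x,y)=v(y)+\Phi(x,y)+\abs{y-\hat y}^2$ is smooth near $(\hat x,\hat y)$, and $h(\hat x,\cdot)$ has a nondegenerate minimum at $\hat y$. By the implicit function theorem, the minimum $\psi(x)$ of $h(x,\cdot)$ near $\hat y$ is smooth near $\hat x$. Moreover $s-\psi$ has a local maximum at $\hat x$. From $\psi(\hat x+t\xi)\le h(\hat x+t\xi,\hat y+t\xi')$, with equality at $t=0$, we obtain for all vectors $\xi,\xi'$
\begin{gather}
 \abs{D\psi(\hat x)}+\abs{Dv(\hat y)}\le CNr^{-1/2}+C,\label{eq_grad}\\
 D^2\psi(\hat x)(\xi,\xi)\le D^2v(\hat y)(\xi',\xi')+NQ(\xi-\xi')+C\ton{\abs\xi^2+\abs{\xi'}^2}.\label{eq_second}
\end{gather}
In the last formula
\begin{gather*}
 Q(\zeta)=r^{-3/2}\ton{\tfrac12\abs\zeta^2-\tfrac34(\zeta\cdot\nu)^2},\qquad\nu=(\hat x-\hat y)/r .
\end{gather*}
Note that $Q(\zeta)\le-\frac1{16}r^{-3/2}\abs\zeta^2$ if the angle between $\zeta$ and $\nu$ is at most $\pi/6$.

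Let $a=\sum_{i=1}^n w_iw_i^T\in\A$ attain the maximum which defines $F[\psi](\hat x)$. The unit vectors $e$ for which $\sigma(\hat x)e$ makes an angle at most $\pi/6$ with $\nu$ contain a spherical cap of radius $c$. The average of $ee^T$ over such a cap is at least $cI$. So one of these vectors satisfies $\sum_i(w_i\cdot e)^2\ge c\tr a$. Let $T=I-2ee^T$ be the corresponding reflection, and note that $TaT\in\A$. Set $\xi_i=\sigma(\hat x)w_i$ and $\xi_i'=\sigma(\hat y)Tw_i$. Then
\begin{gather*}
 \xi_i-\xi_i'=2(w_i\cdot e)\,\sigma(\hat x)e+O(r\abs{w_i}),\\
 \sum_iQ(\xi_i-\xi_i')\le\ton{-cr^{-3/2}+Cr^{-1/2}}\tr a .
\end{gather*}
We sum \eqref{eq_second} over the pairs $(\xi_i,\xi_i')$, estimate the first order terms by \eqref{eq_grad}, and use $TaT$ as a competitor in $F[v](\hat y)$. This gives
\begin{gather*}
 \lambda s(\hat x)\le F[\psi](\hat x)\le F[v](\hat y)+\ton{-cNr^{-3/2}+CNr^{-1/2}+C}\tr a .
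\end{gather*}
Since $r<N^{-2}$, the bracket is negative for large $N$. Hence $s(\hat x)<v(\hat y)$, contradicting the positivity of the maximum.
\end{proof}

\section{\Ka condition}\label{sec_ka}

We begin with the easy direction, which is the classical argument behind the criteria in \cite{Kh,PRS2}.

\begin{prop}[\Ka condition]\label{prop_ka}
If a Bellman operator $F$ has a \Ka potential $\gamma$, then the maximum principle at infinity holds for $F$. Moreover, for every $\lambda>0$ all subsolutions are nonpositive.
\end{prop}
\begin{proof}
Let $u$ be upper semicontinuous and bounded above, and let $\eta>0$. The function $u-\eta\gamma$ has a maximum point $x_\eta$. Since $u(x_\eta)\ge u(y)-\eta\gamma(y)$ for all $y$, we have $u(x_\eta)\to\sup u$ as $\eta\to0$. If $u$ is $C^2$, then $F[u](x_\eta)\le\eta$. If $u$ is a subsolution, then $\lambda u(x_\eta)\le\eta$.
\end{proof}

In the other direction, a potential can be built as soon as the obstacle problems have trivial solutions.

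\begin{prop}\label{prop_sum}
Let $F$ be a Bellman operator with $s_F\equiv0$ for every $\lambda>0$. Given $\varepsilon>0$, a compact set $K$ and an exhaustion function $h$, there is a smooth exhaustion function $\gamma$ such that
\begin{gather*}
 F[\gamma]\le\varepsilon,\qquad\gamma\le h,\qquad\gamma=0\ \text{ on }K .
\end{gather*}
\end{prop}
\begin{proof}
We first show that for every open $D\Subset M$ and every $\varepsilon'>0$ there is a smooth function $w$ with
\begin{gather}\label{eq_step}
 0\le w\le4,\quad w=0\text{ on }D,\quad w>1\text{ outside a compact set},\quad F[w]\le\varepsilon' .
\end{gather}
Take a smooth $\phi:M\to[0,1]$ which vanishes on $D$ and equals $1$ outside a compact subset of an open set $D'\Subset M$. Choose $\eta\in(0,1/3)$ with $F[6\eta\phi]\le\varepsilon'$. By Proposition \ref{prop_obs}(a) with $\lambda=\varepsilon'/3$, there is $v\in\Sup(F)$ with $v<\eta$ on $\overline{D'}$ and $v\le3$. In particular $F[v]\le\varepsilon'$. Define
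\begin{gather*}
 w=m_\eta(6\eta\phi,\,v+3\eta)\ \text{ in }D',\qquad w=v+3\eta\ \text{ in }M\setminus D' .
\end{gather*}
The two expressions agree where $\phi=1$ in $D'$, so $w$ is smooth. Where $6\eta\phi\le\eta$ we have $w=6\eta\phi$. In the rest of $D'$ both arguments of $m_\eta$ exceed $\eta$, so $w\ge0$. Together with \eqref{eq_min}, this proves \eqref{eq_step}.

For $j\ge1$, let $w_j$ satisfy \eqref{eq_step} with $D\supset K\cup\{h\le4j\}$ and $\varepsilon'=2^{-j}\varepsilon$. The sum $\gamma=\sum_jw_j$ is locally finite and tends to infinity at infinity. It satisfies $F[\gamma]\le\varepsilon$ by subadditivity. At a point $x$ at most $h(x)/4$ of its terms are nonzero, so $\gamma\le h$.
\end{proof}

It remains to deduce $s_F\equiv0$ from the maximum principle. For elliptic operators this is immediate.

\begin{prop}\label{prop_ell}
Let $F$ be a Bellman operator, and let $G\le F$ be an elliptic Bellman operator. If $s_G\not\equiv0$ for some $\lambda>0$, then a smooth bounded function violates the maximum principle at infinity for $F$.
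\end{prop}
\begin{proof}
By Proposition \ref{prop_obs}(c), $u=s_G$ is $C^2$ and $F[u]\ge G[u]=\lambda u$. Given $\eta>0$, mollification and a partition of unity yield $w\in C^\infty(M)$ with $\abs{u-w}\le\eta$ and $F[u-w]\le\eta$. Then
\begin{gather*}
 F[w]\ge F[u]-F[u-w]\ge\lambda w-(1+\lambda)\eta .
\end{gather*}
As $\sup u>0$, the function $w$ violates the principle when $\eta$ is small.
\end{proof}

None of the operators $\Delta^\nabla$, $P_1^\nabla$ and (for $n\ge2$) $P_1$ is elliptic, so we have to find a suitable $G$. Let $F$ be nondegenerate, with $F\ge L$. For a smooth function $\delta:M\to[0,1]$ consider the Bellman operator
\begin{gather*}
 F_\delta=(1-\delta)F+\delta L .
\end{gather*}
It is elliptic if $\delta>0$ everywhere. If $\delta'\ge\delta$, then $F_{\delta'}\le F_\delta\le F$, and therefore $s_{F_{\delta'}}\le s_{F_\delta}$.

We need a positive $\delta$ for which $s_{F_\delta}$ does not vanish. There is no reason for a constant $\delta$ to work, because nothing is known about the geometry at infinity. We will instead raise $\delta$ on one compact set at a time. The following proposition controls a single step, and it takes the place of the uniform convexity argument in \cite{V}.

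\begin{prop}\label{prop_step}
Let $F$ be isotropic, or nondegenerate with $F\ge\abs{\nabla\,\cdot\,}$. Let $\delta,\chi\in C_c^\infty(M)$ be nonnegative, with $\delta+\chi\le1$. For each $\lambda>0$,
\begin{gather*}
 s_{F_{\delta+t\chi}}\to s_{F_\delta}\qquad\text{uniformly on $M$ as }t\downarrow0 .
\end{gather*}
\end{prop}
\begin{proof}
Write $u=s_{F_\delta}$, and recall that $s_{F_{\delta+t\chi}}\le u$. If the statement fails, there are $t_k\to0$ and $v_k\in\Sup(F_{\delta+t_k\chi})$ such that
\begin{gather*}
 m_k=\sup_M(u-v_k)\to m>0,\qquad m_k>0 .
\end{gather*}
The function $u-v_k$ is upper semicontinuous and negative outside a compact set, so the supremum is attained at a point $y_k$. At that point
\begin{gather*}
 F_\delta[v_k]\ge\lambda u>\lambda v_k>F_{\delta+t_k\chi}[v_k].
\end{gather*}
Hence $y_k\in\supp\chi$, and we may assume that $y_k\to\bar y\in\supp\chi$. By Lemma \ref{lem_std}(i),
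\begin{gather*}
 v(x)=\liminf_{k\to\infty,\ y\to x}\min\{v_k(y),2\}
\end{gather*}
is a supersolution for $F_\delta$. Since $u$ is upper semicontinuous, $u(\bar y)-v(\bar y)\ge m$.

Choose an open set $D\Subset M$ containing $\supp\delta\cup\supp\chi$. By Lemma \ref{lem_cont}, $u$ is continuous at every point of $\partial D$. As $\min\{v_k,2\}\ge u-m_k$ on $M$, it follows that $u-v\le m$ on $\partial D$. The maximum of $u-v$ over $\overline D$ is therefore positive and attained in $D$. This contradicts Lemma \ref{lem_std}(ii).
\end{proof}

We can now prove the main theorem.

\begin{teo}\label{teo_main}
Let $F$ be a Bellman operator which is elliptic, or isotropic, or nondegenerate with $F[u]\ge\abs{\nabla u}$ for all $u$. The following are equivalent.
\begin{enumerate}
\item[(1)] The maximum principle at infinity holds for $F$.
\item[(2)] No smooth bounded function violates it.
\item[(3)] For every $\lambda>0$, every subsolution for $F$ is nonpositive.
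\item[(4)] $F$ has a \Ka potential.
\item[(5)] For every $\varepsilon>0$, every compact set $K$ and every exhaustion function $h$, there is a smooth exhaustion function $\gamma\le h$ which vanishes on $K$ and satisfies $F[\gamma]\le\varepsilon$.
\end{enumerate}
\end{teo}
\begin{proof}
The implications (5)$\Rightarrow$(4) and (1)$\Rightarrow$(2) are trivial. Proposition \ref{prop_ka} shows that (4) implies (1) and (3). Propositions \ref{prop_obs}(b) and \ref{prop_sum} show that (3) implies (5). By Proposition \ref{prop_sum}, it now suffices to prove that (2) forces $s_F\equiv0$ for every $\lambda>0$. If $F$ is elliptic, this is Proposition \ref{prop_ell} with $G=F$.

In the other two cases, suppose that $s_F(x_0)=\theta>0$ for some $\lambda$ and $x_0$. Let $\{\chi_j\}_{j\ge1}$ be a smooth, locally finite partition of unity with compact supports. We construct numbers $t_j\in(0,1]$, and with them the functions
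\begin{gather*}
 \delta_j=\sum_{i\le j}t_i\chi_i,\qquad s^{(j)}=s_{F_{\delta_j}},
\end{gather*}
starting from $\delta_0=0$ and $s^{(0)}=s_F$. Suppose that $t_1,\dots,t_{j-1}$ have been chosen. Proposition \ref{prop_step}, applied to $\delta_{j-1}$ and $\chi_j$, gives $t_j\in(0,1]$ such that
\begin{gather*}
 s^{(j-1)}-2^{-j-1}\theta\le s^{(j)}\le s^{(j-1)}\qquad\text{on }M .
\end{gather*}
The sequence $s^{(j)}$ decreases to a function $s$ with $0\le s\le1$ and $s(x_0)\ge\theta/2$.

The function $\delta=\sum_jt_j\chi_j$ is smooth and $0<\delta\le1$. On each compact set $F_{\delta_j}=F_\delta$ for large $j$. A decreasing limit of upper semicontinuous functions coincides with the upper limit in Lemma \ref{lem_std}(i), so $s$ is a subsolution for $F_\delta$. Proposition \ref{prop_obs}(b) gives $s_{F_\delta}(x_0)\ge\theta/2$. Since $G=F_\delta$ is elliptic and $G\le F$, Proposition \ref{prop_ell} contradicts (2).
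\end{proof}

\begin{rem}\label{rem_gen}
\rm The equivalence of (3), (4) and (5) holds for every Bellman operator, with the same proof. It is a version with smooth potentials of the duality in \cite{MP1}. The hypotheses on $F$ and the induction serve to pass from (1) or (2) to these conditions.
\end{rem}

\section{Omori--Yau principles and martingale completeness}\label{sec_oy}

We first take $F=\Delta^\nabla$. Besides the exhaustion function, we get a probabilistic counterpart of the full Omori--Yau principle, parallel to the one found in \cite{PRS1} for the weak principle.

\begin{teo}\label{teo_oy}
The following are equivalent.
\begin{enumerate}
\item[(a)] $M$ satisfies the Omori--Yau maximum principle.
\item[(b)] There is a smooth exhaustion function $\gamma$ with $\abs{\nabla\gamma}\le1$ and $\Delta\gamma\le1$.
\item[(c)] For every smooth vector field $Y$, the diffusion generated by the operator $L_Y=(1+\abs Y^2)^{-1/2}(\Delta+Y)$ does not explode.
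\end{enumerate}
\end{teo}
\begin{proof}
Theorem \ref{teo_main} gives the equivalence of (a) and (b). If (b) holds, then $L_Y\gamma\le\sqrt2$, and (c) follows from Khas'minskii's test \cite{Kh}.

Suppose that (a) fails. Then there are a smooth bounded function $u$ and numbers $c>0$, $\ell<\sup u$ with $\max\{\Delta u,\abs{\nabla u}\}\ge c$ on $E=\{u\ge\ell\}$. Choose a smooth $\beta\ge0$ which vanishes where $\abs{\nabla u}\le c/2$, and which is so large that
\begin{gather}\label{eq_beta}
 \Delta u+\beta\abs{\nabla u}^2\ge\tfrac c2\ton{1+\beta\abs{\nabla u}}
\end{gather}
on the set $\{\abs{\nabla u}\ge c\}$. In the rest of $E$ we have $\Delta u\ge c$ and $\beta\abs{\nabla u}^2\ge\frac c2\beta\abs{\nabla u}$, so \eqref{eq_beta} holds there too. With $Y=\beta\nabla u$ we thus have $L_Yu\ge c/2$ on $E$.

Start the corresponding diffusion $Z$ at a point $x$ with $u(x)>\ell$, and let $\tau$ be the first time at which $u(Z)=\ell$. If $Z$ does not explode, then $u(Z_{t\wedge\tau})-\frac c2(t\wedge\tau)$ is a submartingale. Hence $\Ex\tau<\infty$ and $u(x)\le\Ex\,u(Z_\tau)=\ell$, which is absurd. So (c) fails.
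\end{proof}

For the Hessian we recall some definitions from \cite{Em}. A continuous semimartingale $(X_t)_{t\ge0}$ with values in $M$ is a \emph{martingale} if
\begin{gather*}
 f(X_t)-f(X_0)-\frac12\int_0^t\Hess f(dX,dX)
\end{gather*}
is a local martingale for every smooth $f$. Its quadratic variation is $[X]_t=\int_0^tg(dX,dX)$. The manifold is \emph{martingale complete} if every martingale with $[X]_\infty<\infty$ almost surely converges almost surely in $M$ as $t\to\infty$.

\begin{teo}\label{teo_hess}
The following are equivalent, and they imply that $M$ is geodesically complete.
\begin{enumerate}
\item[(a)] $M$ satisfies the weak maximum principle for the Hessian.
\item[(b)] $M$ satisfies Omori's principle for the Hessian.
\item[(c)] There is a smooth exhaustion function $\gamma$ with $\abs{\nabla\gamma}\le1$ and $\Hess\gamma\le g$.
\item[(d)] $M$ is martingale complete.
\end{enumerate}
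\end{teo}
\begin{proof}
Proposition \ref{prop_ka} gives (c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is trivial.

(a)$\Rightarrow$(c). Theorem \ref{teo_main} for $P_1$ provides a smooth exhaustion function $\gamma_0$ with $\Hess\gamma_0\le g$. As in \cite{MP1}, the rest follows by restricting to geodesics. Along a geodesic of finite length $\gamma_0$ is bounded, so the geodesic stays in a compact set and can be extended. Thus $M$ is complete. Following the unit speed geodesic from $x$ in the direction $-\nabla\gamma_0(x)$, we get
\begin{gather*}
 0\le\gamma_0(x)-t\abs{\nabla\gamma_0(x)}+t^2/2\qquad\text{for all }t\ge0 .
\end{gather*}
Hence $\abs{\nabla\gamma_0}^2\le2\gamma_0$, and $\gamma=\log(1+\gamma_0)$ satisfies (c).

(c)$\Rightarrow$(d). This is essentially known \cite{Em,MP1}. Let $[X]_\infty<\infty$. The local martingale part of $\gamma(X)$ has quadratic variation at most $[X]$, so it converges. The remaining part is bounded above by $\gamma(X_0)+[X]_\infty/2$. Hence almost every path stays in a compact set. For $f\in C^\infty_c(M)$ both parts of $f(X)$ converge, since $\nabla f$ and $\Hess f$ are bounded. Applying this to countably many functions $f$ which separate points, we see that $X$ converges in $M$.

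(d)$\Rightarrow$(a). Suppose that $u$ is bounded above and that $P_1[u]\ge2c>0$ on $E=\{u\ge\ell\}$, where $\ell<\sup u$. For $x\in E$ choose a unit vector $e_x$ with $\Hess u(e_x,e_x)\ge2c$, and let $\omega_x(t)=\exp_x(te_x)$. Let $r(x)$ be the largest number $r$ of the form $2^{-i}$, $i\ge0$, such that $\omega_x$ is defined on $[-r,r]$ and satisfies there
\begin{gather*}
 (u\circ\omega_x)''\ge c,\qquad u\circ\omega_x\ge\ell-1 .
\end{gather*}
By continuity of the geodesic flow, $r$ has a positive lower bound on each compact subset of $E$. For $x\notin E$ put $r(x)=0$ and $\omega_x(0)=x$.

Let $W^0,W^1,\dots$ be independent real Brownian motions on $[0,1]$. Let $N^k_t$ be the conditional expectation of $\operatorname{sgn}W^k_1$ given $W^k$ up to time $t$. This is a continuous martingale with values in $[-1,1]$, which starts at $0$ and ends at $\pm1$, and $\Ex[N^k]_1=1$. Fix $x_0\in E$ and define recursively
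\begin{gather*}
 r_k=r(x_k),\qquad X_{k+t}=\omega_{x_k}\ton{r_kN^k_t}\quad(0\le t\le1),\qquad x_{k+1}=X_{k+1}.
\end{gather*}
Each $x_k$ takes finitely many values, so no question of measurability arises. By It\^o's formula $X$ is a martingale, and $\Ex[X]_\infty=\Ex\sum_kr_k^2$. The sequence $u(x_k)$ is bounded, and
\begin{gather*}
 \Ex\ton{u(x_{k+1})\mid x_0,\dots,x_k}\ge u(x_k)+\tfrac c2r_k^2 .
\end{gather*}
It follows that $\Ex[X]_\infty<\infty$.

If the sequence $x_k$ left $E$ almost surely, it would stop outside $E$, and we would get $\ell\le u(x_0)\le\Ex\lim_ku(x_k)<\ell$. So with positive probability all the $x_k$ lie in the closed set $E$. Since $r_k\to0$ almost surely, on this event the $x_k$ have no accumulation point in $M$. Hence $M$ is not martingale complete.
\end{proof}

Results that were proved by means of an exhaustion function now need only the corresponding principle. Here are two examples; for immersions, compare the viscosity statements in \cite{MP1}.

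\begin{cor}
The Omori--Yau principle and the principle for the Hessian pass from two manifolds to their Riemannian product. Moreover, let $\Sigma$ be a $k$-dimensional manifold, properly and isometrically immersed in $M$.
\begin{enumerate}
\item[(i)] If the maximum principle at infinity holds for $P_k^\nabla$ on $M$ and $\Sigma$ has bounded mean curvature, then $\Sigma$ satisfies the Omori--Yau principle.
\item[(ii)] If it holds for $P_k$ on $M$ and $\Sigma$ is minimal, then $\Sigma$ is stochastically complete.
\end{enumerate}
\end{cor}
\begin{proof}
For a product, average the potentials of the two factors. For an immersion, the potential $\gamma$ given by Theorem \ref{teo_main} restricts to an exhaustion function on $\Sigma$. If $H$ is the trace of the second fundamental form, then $\Delta_\Sigma\gamma\le P_k[\gamma]+\abs H\abs{\nabla\gamma}$. Now apply Proposition \ref{prop_ka} in case (i), and Khas'minskii's test in case (ii).
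\end{proof}

Finally we show that nondegeneracy alone is not enough in Theorem \ref{teo_main}, even for an operator with constant coefficients which is invariant under the unitary group.

\begin{prop}
Let $M=\C^2\setminus\{(z,0):\abs z=1\}$, and let $F[u]$ be the largest eigenvalue of the complex Hessian of $u$. Then $F$ is a nondegenerate Bellman operator and the maximum principle at infinity holds for $F$, but $F$ has no \Ka potential.
\end{prop}
\begin{proof}
The operator $4F$ is the supremum of the Laplacians along complex lines, and $F\ge\Delta/8$. The function $\psi=\abs z^2+\abs w^2-\log\abs w$ is an exhaustion function on the dense open subset $\{w\ne0\}$ of $M$, and $F[\psi]=1$. If $u\in C^2(M)$ is bounded above, then $u-\eta\psi$ has a maximum point $x_\eta$ in this subset, and $F[u](x_\eta)\le\eta$. By density and continuity, $u(x_\eta)\to\sup_Mu$ as $\eta\to0$.

If $\gamma$ were a \Ka potential, then $\gamma(z,0)-\abs z^2$ would be superharmonic in the unit disc and would tend to $+\infty$ at its boundary. This contradicts the minimum principle.
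\end{proof}

By Remark \ref{rem_gen}, condition (3) of Theorem \ref{teo_main} fails in this example. So the classical and the viscosity forms of a maximum principle at infinity can really differ.

Our proofs use the convexity of $F$ both in \eqref{eq_min} and in the Evans--Krylov theorem. We do not know whether Theorem \ref{teo_main} extends to nonconvex operators, such as the intermediate eigenvalues of the Hessian.

\end{document}
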